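\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cM{\mathcal M}
\newcommand\cU{\mathcal U}
\newcommand\cZ{\mathcal Z}
\newcommand\Bord{\mathrm{Bord}_2^{\mathrm{def}}}
\newcommand\LEX{\mathcal{LEX}}
\newcommand\REX{\mathcal{REX}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\T{\mathrm T}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf 1}
\newcommand\la{\triangleright}
\newcommand\ra{\triangleleft}
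\newcommand\val[1]{\langle #1\rangle}

\title{Arc diagrams and the framed modular functor\\ for finite tensor categories and their bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs, Schaumann and Schweigert have shown that finite tensor categories and their bimodule
categories give rise, through a state sum, to a modular functor on framed surfaces with defects.
We give a short proof of this theorem. To a surface we assign a space of diagrams made of disjoint
arcs that end on the defect lines. No decomposition of the surface enters, so there is no coherence
problem to solve. A single normal form argument identifies this space with the state sum over any
skeleton. Finiteness, factorization, the twisted centers assigned to one-manifolds and the holonomy
description of the blocks all follow from this identification. We assume neither semisimplicity,
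nor a pivotal structure, nor exactness of the bimodule categories.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of the representation theory of finite tensor categories can be drawn on surfaces. Tensor
categories label regions, bimodule categories label the lines between them, and Drinfeld centers
and categories of bimodule functors appear on the boundary. When the surfaces are framed, the
framing keeps track of iterated duals, and no pivotal structure is needed. Fuchs, Schaumann and
Schweigert \cite{FSS} turned this picture into a theorem. They defined a bicategory $\Bord$ of
labeled framed bordisms and built from state sums a symmetric monoidal 2-functor
\[
  \T:\quad \Bord\longrightarrow\LEX
\]
to finite categories and left exact functors, together with a right exact variant. Without defects,
the existence of such a theory had been deduced from the cobordism hypothesis in \cite{DSS}.

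In \cite{FSS} the state sum is first written down for \emph{fine} surfaces, on which every region
is a disk. The hard part is the passage to all surfaces:
\begin{itemize}
\item Every surface has to be made fine by inserting transparent defect lines, and these have to be
tangent to the framing.
\item Any two such refinements have to be related by an isomorphism, which is composed of local
replacements in disks.
\item This isomorphism has to be shown to be independent of the replacements and compatible with
gluing.
\end{itemize}
The purpose of this paper is a proof in which none of these tasks arises.

The general strategy is a known one. One defines a space by diagrams and relations, as in the
string-net models of Levin and Wen \cite{LW} and in Walker's skein theory \cite{Wa}, and computes
it afterwards. Kirillov \cite{Ki} compared string nets for spherical fusion categories with state
sums by puncturing the surface, and we follow him in this. The technique has been extended to
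pivotal bicategories \cite{FSY} and, by means of projective labels, to non-semisimple pivotal
categories \cite{CGP,MSWY,RST}. Closest to our setting are the framed string nets of Kn\"otzele,
Schweigert and Traube \cite{KST}, who obtain twisted centers from cylinders; their admissible
version due to Ha\"ioun, Stewart and Sytilidis \cite{HSS}; and the framed theories with line
defects of G\'omez Garc\'\i a \cite{GG}, which take values in linear categories and profunctors.
For fusion categories, strands stretched between domain walls occur in \cite{KK,BBJ,BB}. To our
knowledge none of these works yields the theorem of \cite{FSS}, in which arbitrary finite bimodule
categories are allowed and all values must be finite.

What we add is a choice of diagrams for which the strategy becomes elementary. All morphisms sit on
the lines, and the regions contain nothing but disjoint arcs. The graphical calculus then reduces
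to the zigzag identities. The lines carry injective objects, while the arcs carry arbitrary ones.
This makes all spaces finite-dimensional without any admissibility condition on the relations, and
it produces exactly the powers of duals that occur in \cite{FSS}. The argument runs as follows.
\begin{itemize}
\item In Section \ref{sec:spaces} we define the space $S(\Sigma)$ of arc diagrams and prove that it
equals the state sum over any skeleton, modulo one flatness relation for each face. This is the
only substantial step.
\item In Section \ref{sec:cats} we apply this result to a cylinder. We get a finite-dimensional
algebra whose modules form the framed center of \cite{FSS}.
\item In Section \ref{sec:mf} we apply it to a glued surface, which gives factorization, and to a
fine surface, which gives the block functors of \cite{FSS}. After dealing with tori that carry no
line, we assemble the modular functor.
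\end{itemize}
From \cite{FSS} we take definitions, but no results.

\section{Framed surfaces and their labels}

\subsection{Algebraic labels}

Categories and functors are linear over an algebraically closed field. For finite categories, finite
tensor categories, their module categories and the Deligne product $\boxtimes$ see \cite{EGNO}. We
write tensor products by juxtaposition and actions by a dot. Actions are exact in each variable.

The dual $a^\vee$ of $a$ comes with $\ev_a\colon a^\vee a\to\one$ and
$\coev_a\colon\one\to a\,a^\vee$. Every rigid monoidal category is monoidally equivalent to a
strict one in which the functor $(-)^\vee$ is invertible and strictly reverses tensor products
\cite[Lemma 5.4]{Sh}. We replace each finite tensor category by such a model once and for all,
write $a^{[n]}$ for the $n$-fold dual, $n\in\mathbb Z$, and suppress the constraints of bimodule
categories. The evaluation and coevaluation of a product are then the nested ones, and
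$(\ev_a)^\vee=\coev_{a^\vee}$ and $(\coev_a)^\vee=\ev_{a^\vee}$.

In a finite bimodule category $\cM$ duality gives the adjunction
\begin{equation}\label{eq:adj}
  \Hom(m,\,a.n.b)\cong\Hom(a^{[1]}.m.b^{[-1]},\,n).
\end{equation}
Hence $a.q.b$ is injective whenever $q$ is. For each $\cM$ we fix an injective cogenerator
$I=I_\cM$. Every injective object is a direct summand of a finite sum of copies of $I$.

\subsection{The bordism bicategory}

We recall the setting of \cite[Sect.\ 2]{FSS}. A \emph{defect surface} $\Sigma$ is a compact
oriented surface whose boundary is divided, at corners, into a \emph{gluing} part and a
\emph{free} part. It carries the following data.
\begin{itemize}
\item Finitely many disjoint oriented \emph{lines}. These are the components of the free boundary,
together with circles in the interior and intervals that end transversally on the gluing boundary.
Every component of the gluing boundary must contain an end of a line.
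\item A \emph{framing}: a nowhere vanishing vector field $\chi$ that is positively tangent to the
lines.
\item A finite tensor category for each \emph{patch}, that is, for each piece obtained by cutting
along the lines, and a finite $\cA$-$\cB$-bimodule category for each line that has $\cA$ on its
left and $\cB$ on its right. The missing side of a free boundary counts as labeled by vector
spaces.
\end{itemize}
The surface is \emph{fine} if all patches are disks.

The gluing boundary, oriented so that the surface lies on its left and equipped with the
restriction of these data, is a \emph{defect one-manifold} $L$. The ends of lines are its
\emph{defect points}. Such a point has sign $\epsilon=1$ if the line starts there and
$\epsilon=-1$ if it ends there. The defect points divide $L$ into \emph{segments}. The
\emph{index} $\kappa$ of a segment is the number of counterclockwise half turns that $\chi$ makes
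relative to its tangent.

The objects of $\Bord$ are defect one-manifolds. A 1-morphism $L\to L'$ is a defect surface whose
gluing boundary is parametrized by $L$ and the opposite of $L'$. Composition is gluing, the
identity of $L$ is the cylinder $L\times[0,1]$, and the monoidal product is disjoint union. A
2-morphism is an isotopy class of pairs consisting of a diffeomorphism, which preserves
orientation, lines, labels and parametrizations, and of a homotopy relative to the gluing boundary
between the two framings. Taking the constant homotopy, this includes the diffeomorphisms that
preserve $\chi$ exactly, which are the ones used in \cite{FSS}.

\subsection{Framed centers and the main theorem}

Let $L$ have defect points with labels $\cM_i$ and signs $\epsilon_i$. Put
$\cU(L):=\boxtimes_i\,\cM_i^{\epsilon_i}$, where $\cM^{-1}$ is the opposite category, with objects
written as $\overline m$. Consider a segment with label $\cA$ and index $\kappa$, whose initial
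and final points have signs $\epsilon_0$ and $\epsilon_1$. An object $a\in\cA$ acts on the bimodule
category at either point, from the side on which the segment lies. This defines endofunctors
$x\mapsto x*_0a$ and $x\mapsto x*_1a$ of $\cU(L)$.

\begin{Definition}[{\cite[Sect.\ 3]{FSS}}]\label{def:center}
A \emph{balancing} of $x\in\cU(L)$ along the segment is a natural family of isomorphisms
\[
  x*_0a\;\cong\;x*_1a^{[\epsilon_0+\epsilon_1-\kappa]}
\]
that is compatible with tensor products and the unit. The \emph{framed center} $\cZ(L)$ is the
category of objects of $\cU(L)$ equipped with mutually commuting balancings along all segments.
\end{Definition}

Let $\LEX$ and $\REX$ be the bicategories of finite categories, left (respectively right) exact
functors and natural transformations, with the Deligne product as monoidal structure.

\begin{Theorem}[Fuchs--Schaumann--Schweigert]\label{thm:main}
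There is a symmetric monoidal $2$-functor $\T\colon\Bord\to\LEX$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $\T(L)$ is equivalent to the framed center $\cZ(L)$.
\item[{\rm(ii)}] For every $\Sigma$, the functor $\T(\Sigma)$ is computed by an explicit finite
state sum.
\item[{\rm(iii)}] For a fine surface $\Sigma\colon L\to\emptyset$, the space $\T(\Sigma)(x)$
consists of the pre-blocks that have flat holonomy around every patch.
\end{enumerate}
Passing to opposite categories gives a symmetric monoidal $2$-functor $\Bord\to\REX$.
\end{Theorem}

The state sum in (ii) is given in Theorem \ref{thm:statesum} and Section \ref{sec:tori}. The terms
in (iii) are recalled in Section \ref{sec:fine}. \emph{Until Section \ref{sec:tori} we assume that
every component of a surface contains a line.}

\section{Assigning vector spaces to defect surfaces}\label{sec:spaces}

\subsection{Matchings}

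A \emph{word} is a finite sequence of objects of $\cA$, its \emph{letters}. We use the same symbol
for a word and for its tensor product. A \emph{matching} $m\colon u\to v$ is an isotopy class of
disjoint strands in a rectangle that pair up the letters of $u$, written along the bottom, and of
$v$, written along the top. There are no closed curves. A through strand must join equal letters, a
cap must join letters $(a^\vee,a)$ of $u$, and a cup must join letters $(a,a^\vee)$ of $v$. The
\emph{value} $\val m\colon u\to v$ is obtained by applying $\ev$ to the caps, innermost first, and
then $\coev$ for the cups, outermost first. By the interchange law it does not depend on the
remaining freedom in the order.

The next lemma is all that we need of the planar calculus for rigid categories, which goes back to
Joyal--Street and Freyd--Yetter (see \cite{Se}).

\begin{Lemma}\label{lem:match}
{\rm(i)} If stacking $m'$ on top of $m$ creates no closed curve, then the result is a matching with
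value $\val{m'}\circ\val m$.

{\rm(ii)} Rotating $m$ by a half turn and dualizing its letters gives a matching with value
$\val m^\vee$.
\end{Lemma}

\begin{proof}
(i) By the definition of $\val{m'}$ we may assume that $m'$ has a single cup or a single cap. For a
cup there is nothing to prove. Let a cap join the adjacent letters $y$ and $y'$. If both end
through strands of $m$, we get a new cap, and the claim is the interchange law. Otherwise one of
them, say $y$, is an end of a cup that neither encloses $y'$ nor ends at $y'$. This cup can be
created after the strand through $y'$, and the cups it encloses can be postponed until after $m'$.
It then cancels against $m'$ by a zigzag identity.

(ii) Duality reverses composition and tensor products and exchanges $\ev$ and $\coev$.
\end{proof}

\subsection{Arc diagrams}

A \emph{graph} on $\Sigma$ consists of the lines, of finitely many \emph{nodes} in their interiors,
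at least one on each line, and of finitely many \emph{arcs}. An arc is a smooth curve from a node
to a node, possibly the same one. The interiors of the arcs are embedded, pairwise disjoint, and
contained in the interiors of the patches. The ends of arcs are called \emph{legs}. They leave a
node in distinct directions transverse to the line. The nodes divide the lines into
\emph{line edges}.

An \emph{angle function} of an arc is a continuous real function $\theta$ on it that measures the
counterclockwise angle from $\chi$ to one of its two tangent directions. Any two of them differ by
a multiple of $\pi$. (Nothing below depends on the auxiliary metric.) A \emph{label} of the arc is
a family of objects $a_\theta$ of the category of its patch, indexed by the angle functions, with
\[
  a_{\theta-\pi}=(a_\theta)^\vee .
\]
One member can be chosen freely and determines the others. The \emph{letter} of a leg is
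$a_\theta$, where $\theta$ assigns to the outgoing direction an angle in $(-\pi,\pi)$. The two legs
of an arc thus carry letters $a$ and $a^{[\rho]}$, where the odd integer $\rho$ depends only on the
arc and the order of its legs.

\begin{Definition}
An \emph{arc diagram} is a graph with a label on each arc, an injective object on each line edge,
and a morphism
\[
  f\colon\ p\longrightarrow w.q.w'
\]
at each node. Here $p$ and $q$ label the incoming and the outgoing line edge, and $w$ and $w'$ are
the words formed by the legs on the left and on the right, read clockwise around the node. Line
edges that reach the gluing boundary are labeled by the cogenerator $I$.
\end{Definition}

Next we evaluate diagrams near a line. A \emph{box} is an oriented embedded rectangle
$[-1,1]\times[0,1]$ that meets the lines exactly in $\{0\}\times[0,1]$, which is traversed upwards.
At a free boundary one half of the box is absent. We require its boundary to be transverse to the
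diagram, which includes avoiding the nodes.

In each half of a box we call the legs and the points where arcs cross the bottom \emph{inputs},
and the points where arcs cross the side or the top \emph{outputs}. Inputs are read
counterclockwise around the half box, and outputs clockwise. At an input consider the direction of
the arc that enters the half box, and at an output the one that leaves it. This is never the
downward direction of the box. The non-downward directions at all points of the box form a
contractible space. On it the angle from $\chi$ therefore has a unique continuous branch that
vanishes on the tangent of the line. This branch selects an angle function of the arc, and so a
letter, at each input and output. At legs we recover the letters defined before.

By Hopf's Umlaufsatz, the turning of an embedded strand in a half box is determined by the
positions and directions of its ends. So it can be read off from a straight strand, a round cap or
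a round cup. For instance, a cap traversed from its second end to its first makes one
counterclockwise half turn, whence its letters are $(a_{\theta-\pi},a_\theta)=(a_\theta^\vee,a_\theta)$.
It follows that the two halves of the box contain matchings
\[
  m\colon uW\to wu' \qquad\text{and}\qquad m'\colon W'v\to v'w' .
\]
Here $u,v$ are the words on the bottom, $u',v'$ those on the top, $w,w'$ those on the sides, and
$W,W'$ those of the legs. The node labels compose to a morphism $f\colon p\to W.q.W'$, which is the
identity if there are no nodes. The \emph{value} of the box is
\begin{equation}\label{eq:value}
  \big(\val m.q.\val{m'}\big)\circ(u.f.v):\quad u.p.v\longrightarrow w.(u'.q.v').w' .
\end{equation}
It has the form of a node label, since $u.p.v$ and $u'.q.v'$ are injective. For example,
\[
\begin{tikzpicture}[scale=0.8,baseline=1.1cm]
  \draw[dashed] (-2,0) rectangle (2,3);
  \draw[very thick,->] (0,0) node[below]{$p$} -- (0,3) node[above]{$q$};
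  \fill (0,1.2) circle (3pt) node[below right]{$f$};
  \draw (0,1.2) .. controls (-0.6,1.3) and (-1,0.8) .. (-1,0) node[below]{$a^\vee$};
  \draw (0,1.2) -- (2,1.8) node[right]{$c$};
  \draw (-2,2) node[left]{$b$} .. controls (-1.2,2) and (-1,2.4) .. (-1,3) node[above]{$b^\vee$};
\end{tikzpicture}
\quad\text{has the value}\quad
a^\vee.p\xrightarrow{\,f\,}a^\vee a.q.c\xrightarrow{\,\ev\,}q.c\xrightarrow{\,\coev\,}b.(b^\vee.q).c\,.
\]
If no arc crosses the top or the bottom of a box, we can \emph{contract} the box: its content is
replaced by a single node, labeled by its value and joined radially to the outputs.

\begin{Lemma}\label{lem:box}
{\rm(i)} The value of a box is constant during an isotopy of diagrams transverse to it.

{\rm(ii)} If a box is divided horizontally, its value is the composite of the values of the parts.

{\rm(iii)} If a box is enlarged by attaching a rectangle to one of its sides, its value is composed
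with the value of the matching in that rectangle.

{\rm(iv)} Contracting a smaller box inside a box does not change the value of the latter.
\end{Lemma}

\begin{proof}
In (i) the matchings do not change. In the other cases the matching in each half of the large box
is obtained by stacking two matchings, padded with through strands. In (iv) these are the matching
of the small box and that of the contracted diagram. No closed curves arise, because a diagram has
none. The claims follow from Lemma \ref{lem:match}(i) and the functoriality of the actions.
\end{proof}

\begin{Definition}\label{def:S}
$S(\Sigma)$ is the vector space spanned by the arc diagrams on $\Sigma$, modulo isotopy,
multilinearity in the node labels, and the following two relations.
\begin{description}
\item[Box relation.] A box whose top and bottom are not crossed by arcs may be contracted.
\item[Band relation.] Consider a thin band in a patch that runs from a node to a node and avoids
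all other arcs. Filling it with $k\ge0$ parallel arcs produces a word $w$ at its first end and the
word $w^{[\rho]}$ at its second end. Let $g\colon w\to\tilde w$ be a morphism between any two
words, and let node labels be given that involve $w$ at the first end and $\tilde w^{[\rho]}$ at
the second. Then applying $g$ at the first end and filling in $\tilde w$ is equivalent to applying
$g^{[\rho]}$ at the second end and filling in $w$.
\end{description}
\end{Definition}

With $g=\id$, the band relation fuses parallel arcs and creates or erases arcs labeled by $\one$.
The box relation merges and splits nodes and evaluates small loops. It also contains the
\emph{finger move}: an arc that is pulled to a line forms a cup in a small box, so it may be broken
into two arcs that end at a new node labeled by $\coev$.

A 2-morphism of $\Bord$ acts on diagrams. The diffeomorphism moves the graph, and angle functions
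are carried along the homotopy of framings. The framing stays tangent to the lines, so letters and
relations are preserved. Thus $S$ is functorial for 2-morphisms.

\subsection{State sums}

The \emph{state sum} of a graph $K$ is the coend
\begin{equation}\label{eq:Z}
  Z(K):=\int^{\text{labels}}\ \bigotimes_{\text{nodes of }K}\Hom(p,\,w.q.w') .
\end{equation}
It has one variable in $\cA$ for each arc, and one variable in the injective objects of $\cM$ for
each line edge that does not reach the gluing boundary. Each variable occurs once covariantly and
once contravariantly, because $\rho$ is odd.

\begin{Lemma}\label{lem:finite}
In \eqref{eq:Z} it suffices to use a projective generator $G$ on each arc and $I$ on each line
edge, with their endomorphisms. In particular $Z(K)$ is finite-dimensional.
\end{Lemma}

\begin{proof}
For line edges this holds because every injective object is a summand of a sum of copies of $I$.
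Write $Q(a,b)$ for the integrand as a functor of the contravariant and the covariant occurrence of
an arc variable. A short exact sequence in one letter of $w.q.w'$ yields a short exact sequence of
injective objects, which splits. So $Q(a,-)$ is exact, and therefore
$Q(a,b)\cong\Hom(G,b)\otimes_{\End(G)}Q(a,G)$. By the Yoneda lemma $\int^aQ(a,a)$ is then the
quotient of $Q(G,G)$ that equates the two actions of $\End(G)$.
\end{proof}

The \emph{faces} of $K$ are the components of $\Sigma\setminus K$. We call $K$ a \emph{skeleton} if
each face is either an open disk, called an \emph{inner face}, or an open half disk along a single
segment. Skeleta exist, because every boundary circle of a patch meets a line: cut off each segment
by a parallel arc, and cut the rest of the patch into disks. The framing imposes no condition.

Let $K$ be a skeleton, and let the set $X$ consist of one point in each inner face. Define
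$S_X(\Sigma)$ in the same way as $S(\Sigma)$, but with all diagrams, isotopies, boxes and bands
avoiding $X$. The relations of the coend \eqref{eq:Z} are instances of the band relation (for arcs)
and of the box relation (for line edges). So labelings of $K$ give a linear map
$\iota\colon Z(K)\to S_X(\Sigma)$.

\begin{Proposition}\label{prop:normal}
The map $\iota$ is an isomorphism.
\end{Proposition}

\begin{proof}
Consider the graph dual to $K$, whose vertices are the points of $X$ and the midpoints of the
segments. It has one edge, which we call a \emph{cut}, across each edge of $K$ that carries a
variable of \eqref{eq:Z}. (At a free boundary the cut ends on the line.) We fix for each cut a
one-parameter family of parallel copies with the same ends. Cutting along one copy of each cut
leaves one polygon around each node of $K$. Diagrams avoid the dual vertices, so we may trim the
corners of this polygon and regard it as a box, called a \emph{cell}. The bottom and the top of a
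cell cross the two line edges at its node, and the cuts across its legs lie on its sides.

\emph{Step 1: the normal form.} Given a diagram $\Gamma$ that avoids $X$, choose by Sard's theorem
copies of the cuts that are transverse to $\Gamma$, and take the values \eqref{eq:value} of all
cells. On a cut across a line edge, the two adjacent cells see the same injective object $u.p.v$.
On a cut across an arc of $K$ they see words $w$ and $w^{[\rho]}$, where $\rho$ belongs to that
arc. Indeed, the two selected angle functions differ by a constant along the cut, and this constant
can be read off from the arc of $K$ itself. So the values define an element $\nu(\Gamma)\in Z(K)$.

Replace one cut by another transverse copy. For a line edge, the strip between the two copies is a
box whose value is a morphism of injective objects. By Lemma \ref{lem:box}(ii) this morphism passes
from one cell to the other. For an arc, the strip contains a matching $m$. By Lemmas
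\ref{lem:box}(iii) and \ref{lem:match}(ii) it contributes either $\val m$ to one cell or
$\val m^{[\rho]}$ to the other. In both cases the two results agree in the coend. Hence
$\nu(\Gamma)$ does not depend on the choice of copies.

\emph{Step 2: $\nu$ respects the relations.} Multilinearity is clear. During an isotopy, cuts that
are transverse at one time remain so at nearby times. So $\nu$ is locally constant by Lemma
\ref{lem:box}(i), and hence constant. A box can be shrunk and slid along its line into a cell, and
then Lemma \ref{lem:box}(iv) gives the box relation.

A band can be made thin and transverse to the cuts. These divide it into pieces, each of which is a
thick through strand, cap or cup in some cell. Since the evaluation and coevaluation of a product
are the nested ones, only the tensor product of the word in the band matters. The morphism $g$,
suitably dualized, can be moved along each piece by naturality or by the dinaturality of $\ev$ and
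$\coev$, and across each cut by the coend relation. It arrives at the second end as $g^{[\rho]}$,
which proves the band relation.

Thus $\nu$ is defined on $S_X(\Sigma)$, and evidently $\nu\circ\iota=\id$.

\emph{Step 3: $\iota$ is surjective.} Suppose that arcs of $\Gamma$ cross the cut of a line edge.
Take a crossing next to the line, and apply a finger move along the cut. Split the new node into
two nodes with one leg each, lying on the two sides of the cut. This is possible: a label
$p\to cc'.p$ is the composite of the same morphism, read as $p\to c.(c'.p)$, and of the identity of
the injective object $c'.p$, and likewise on the right. One crossing has now disappeared. When none
is left, contract all cells, slightly shrunk. Every arc is then parallel to an arc of $K$. The band
relation replaces the $k\ge0$ arcs parallel to a given arc of $K$ by a single one, and we are left
with a labeling of $K$.
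\end{proof}

\subsection{Flatness}

It remains to fill in the points of $X$. For an inner face $F$, with point $\xi_F\in X$, let $K_F$
be the skeleton obtained from $K$ by adding a loop in $F$, based at one of its corners. The loop
can be drawn with $\xi_F$ outside or inside. Applying $\nu$ gives, respectively, two maps
\[
  d_0,\,d_1\colon\quad Z(K_F)\longrightarrow Z(K).
\]
Explicitly, $d_0$ applies $\ev$ to the two legs of the loop, while $d_1$ lays the loop along the
boundary of $F$ and tensors its label onto the labels found there. Both maps affect only nodes and
edges on the boundary of $F$.

\begin{Theorem}\label{thm:statesum}
For every skeleton $K$ of $\Sigma$ there is an exact sequence of finite-dimensional vector spaces
\[
  \bigoplus_{F\ \mathrm{inner}}Z(K_F)\xrightarrow{\ d_0-d_1\ }Z(K)\longrightarrow S(\Sigma)\longrightarrow0 .
\]
\end{Theorem}

\begin{proof}
Any diagram, and any instance of the box or band relation, can be moved off $X$ by an isotopy. So
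$S(\Sigma)$ is the quotient of $S_X(\Sigma)\cong Z(K)$ by the isotopies that are allowed to cross
$X$. In particular $d_0$ and $d_1$ agree in $S(\Sigma)$.

Conversely, a generic isotopy meets $X$ finitely often, and each time a single strand passes
transversally over one point $\xi=\xi_F$. Choose a point $\xi'$ close to $\xi$ and a diffeomorphism
$h$ with $h(\xi')=\xi$ that is the end of an isotopy supported in a small disk in $F$. Up to
isotopies that avoid $X$, the passage replaces $\Gamma$ by $h(\Gamma)$, where $\Gamma$ meets this
disk in a single strand that separates $\xi$ from $\xi'$. Draw the loop of $K_F$ around $\xi'$ but
not around $\xi$. By Proposition \ref{prop:normal} we have $S_{X\cup\{\xi'\}}(\Sigma)\cong Z(K_F)$.
Under this isomorphism the two maps $\Gamma\mapsto\Gamma$ and $\Gamma\mapsto h(\Gamma)$ from
$S_{X\cup\{\xi'\}}(\Sigma)$ to $S_X(\Sigma)$ become $d_0$ and $d_1$. Hence $\Gamma-h(\Gamma)$ lies
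in the image of $d_0-d_1$.
\end{proof}

\section{Assigning algebras and categories to defect one-manifolds}\label{sec:cats}

\subsection{Cylinder algebras}

Diagrams on two composable surfaces can be joined, since their boundary labels agree. This
\emph{union} respects the relations and is associative. We write it as a product, with the first
surface on the left. Absorbing a cylinder into a collar is canonical up to isotopy. Therefore
\[
  B_L:=S(L\times[0,1])
\]
is an associative algebra, whose unit is the diagram with identity nodes and no arcs. For
$\Sigma\colon L\to L'$ the space $S(\Sigma)$ is a $B_L$-$B_{L'}$-bimodule, and 2-morphisms act by
bimodule maps.

The cylinder has a skeleton $C_L$ with one node on each line and one horizontal arc for each
segment. It has no inner faces, so Theorem \ref{thm:statesum} gives $B_L=Z(C_L)$.

The diagrams without arcs give an algebra map $P_L\to B_L$. Here $P_L$ is the tensor product of the
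algebras $\End(I_{\cM_i})$, with product $fg=g\circ f$ at positive points and $fg=f\circ g$ at
negative points. If $K_1$ and $K_2$ are graphs on surfaces that are glued along $L$, then Lemma
\ref{lem:finite}, applied to the line edges that cross $L$, gives
\begin{equation}\label{eq:Zglue}
  Z(K_1\cup K_2)=Z(K_1)\otimes_{P_L}Z(K_2).
\end{equation}
If $K_1$ and $K_2$ are skeleta, then so is $K_1\cup K_2$, because two half disks join to a disk.

\subsection{Framed centers as categories of modules}

The next statement is a version of the description of centers by monads \cite{DS,BV}; compare
\cite{FSS,KST}. All modules are finite-dimensional.

\begin{Proposition}\label{prop:center}
The category of left $B_L$-modules is equivalent to $\cZ(L)$.
\end{Proposition}

\begin{proof}
The functors $m\mapsto\Hom(m,I)^*$ at positive points and $\overline m\mapsto\Hom(m,I)$ at negative
points identify $\cU(L)$ with the category of left $P_L$-modules. A node of the cylinder with words
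$w,w'$ contributes the bimodule $\Hom(I,w.I.w')\cong\Hom(w^{[1]}.I.w'^{[-1]},I)$. By the Yoneda
lemma, tensoring with it sends $\Hom(m,I)^*$ to $\Hom(m,w^{[1]}.I.w'^{[-1]})^*$, and $\Hom(m,I)$ to
$\Hom(m,w.I.w')$. By \eqref{eq:adj} it is therefore the functor
\begin{equation}\label{eq:node}
  m\mapsto w^{[2]}.m.w'^{[-2]}\quad(\epsilon=1),\qquad\qquad
  \overline m\mapsto\overline{w^{[1]}.m.w'^{[-1]}}\quad(\epsilon=-1).
\end{equation}
Since \eqref{eq:adj} is compatible with tensor products, merging nodes corresponds to composing
these functors.

For a segment $s$, write $x\ra_sa$ and $a\la_sx$ for the effect of a leg $a$ on the side of $s$ at
its initial and at its final point. These are a right and a left action on $\cU(L)$, and all these
actions commute. By \eqref{eq:node},
\[
  x\ra_sa=x*_0a^{[n_0]}\quad\text{and}\quad a\la_sx=x*_1a^{[n_1]},\qquad
  n_0=-\tfrac12(1+3\epsilon_0),\quad n_1=\tfrac12(1+3\epsilon_1).
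\]
The horizontal arc along $s$ starts at the angle $-\epsilon_0\pi/2$ and arrives at the angle
$-\epsilon_0\pi/2-\kappa\pi$, whereas its final leg leaves the node at the angle $\epsilon_1\pi/2$.
Hence
\begin{equation}\label{eq:rho}
  \rho_s=-\kappa-\tfrac12(\epsilon_0+\epsilon_1).
\end{equation}

Since $B_L=Z(C_L)$, the functor $B_L\otimes_{P_L}-$ is the coend, over one object $a_s$ for each
segment, of the composite of the functors $a_s^{[\rho_s]}\la_s-\ra_sa_s$. Two labelings of $C_L$
are multiplied by merging the nodes and fusing the parallel arcs. So extending the $P_L$-module
structure of $x$ to $B_L$ amounts to giving dinatural families
\[
  r_s(a)\colon\ a^{[\rho_s]}\la_sx\ra_sa\to x,\qquad r_s(\one)=\id,\qquad
  r_s(ab)=r_s(b)\circ\big(b^{[\rho_s]}\la_sr_s(a)\ra_sb\big),
\]
which commute for different $s$. By adjunction these correspond to natural, unital, multiplicative
and mutually commuting families
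\[
  \sigma_s(a)\colon\ x\ra_sa\longrightarrow a^{[\rho_s-1]}\la_sx .
\]
Naturality with respect to $\ev_a$ and $\coev_a$ shows that $\sigma_s(a^\vee)$ is invertible, its
inverse being the other mate $a^{[\rho_s]}\la_sx\to x\ra_sa^\vee$ of $r_s(a)$. Finally
$\rho_s-1+n_1-n_0=\epsilon_0+\epsilon_1-\kappa$, so that the $\sigma_s$ are exactly the balancings
of Definition \ref{def:center}. A morphism commutes with the $r_s$ if and only if it commutes with
the $\sigma_s$.
\end{proof}

\section{Assembling the modular functor}\label{sec:mf}

We define $\T(L)$ to be the category of left $B_L$-modules, and for $\Sigma\colon L\to L'$ we set
\begin{equation}\label{eq:T}
  \T(\Sigma):=\Hom_{B_L}(S(\Sigma),-):\quad\T(L)\longrightarrow\T(L').
\end{equation}

\subsection{Gluing}

\begin{Theorem}\label{thm:glue}
For $\Sigma_1\colon L'\to L$ and $\Sigma_2\colon L\to L''$, the union of diagrams is an isomorphism
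of bimodules
\[
  S(\Sigma_1)\otimes_{B_L}S(\Sigma_2)\longrightarrow S(\Sigma_2\circ\Sigma_1).
\]
\end{Theorem}

\begin{proof}
Insert a cylinder between the two surfaces. If $K_i$ is a skeleton of $\Sigma_i$, then
$K=K_1\cup C_L\cup K_2$ is a skeleton of the composite. By \eqref{eq:Zglue} there is a surjection
\[
  \gamma\colon\ Z(K)=Z(K_1)\otimes_{P_L}B_L\otimes_{P_L}Z(K_2)\longrightarrow
  S(\Sigma_1)\otimes_{B_L}S(\Sigma_2),
\]
given by $\gamma(z_1\otimes\beta\otimes z_2)=z_1\beta\otimes z_2=z_1\otimes\beta z_2$. Every inner
face $F$ of $K$ is an inner face of $K_1\cup C_L$ or of $C_L\cup K_2$. In the first case its
flatness relation already holds in $S(\Sigma_1)$, so the first expression shows that $\gamma$
annihilates it. In the second case use the second expression. By Theorem \ref{thm:statesum},
$\gamma$ descends to a surjection defined on $S(\Sigma_2\circ\Sigma_1)$. Following it by the union
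gives the identity, so both maps are isomorphisms.
\end{proof}

\subsection{Blocks of fine surfaces}\label{sec:fine}

Let $\Sigma\colon L\to\emptyset$ be fine. It has no closed lines, since a disk carries no framing
that is tangent to its boundary. Let $K_0$ be the graph with one node on each line and no arcs. Then
$H:=Z(K_0)=\bigotimes_e\End(I_e)$, with $e$ running over the lines, is a $P_L$-module and hence an
object of $\cU(L)$. If $x$ is a $\boxtimes$-product with factors $x_e^+$ at the start and
$\overline{x_e^-}$ at the end of $e$, the Yoneda lemma gives
\[
  \Hom_{\cU(L)}(H,x)\cong\bigotimes_e\Hom(x_e^-,x_e^+).
\]
Thus $\Hom_{\cU(L)}(H,-)$ is the \emph{pre-block functor} of \cite[Sect.\ 4]{FSS}.

The holonomy of \cite{FSS} carries an object around a patch, using duality along the lines and the
balancings of $x\in\cZ(L)$ along the segments. In our notation it reads as follows. Let the
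boundary of the patch be $e_1,s_1,\dots,e_N,s_N$ in counterclockwise order, with lines $e_j$ and
segments $s_j$. A leg $c$ on $e_j$ can be added from either end of the line, which gives
\begin{equation}\label{eq:along}
  c\la_{j-1}H\cong H\ra_jc .
\end{equation}
Put $c_1=c$ and $c_{j+1}=c_j^{[\rho_j+1]}$. For any $y\in\cU(L)$, duality and the balancing along
$s_j$ give
\[
  \tau_j\colon\ \Hom(c_{j+1}\la_jy,\,x)\cong\Hom(y,\,c_j^{[\rho_j]}\la_jx)
  \cong\Hom(y,\,x\ra_jc_j^\vee)\cong\Hom(y\ra_jc_j,\,x).
\]
By the Umlaufsatz the indices around the patch add up to $N-2$, while the signs cancel in pairs. So
\eqref{eq:rho} gives $c_{N+1}=c^{\vee\vee}$. Let $H(w)$ be $H$ with legs $w$ added on $e_1$, on
the side of the patch. Taking $y=H(c^\vee)$ and using \eqref{eq:along} for $j=2,\dots,N$, we obtain
the \emph{holonomy}
\[
  \mathrm{hol}=\tau_1\circ\dots\circ\tau_N\colon\quad
  \Hom\big(H(c^{\vee\vee}c^\vee),x\big)\longrightarrow\Hom\big(H(c^\vee c),x\big).
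\]
A pre-block $\varphi\colon H\to x$ has \emph{flat holonomy} around the patch if
\begin{equation}\label{eq:flat}
  \mathrm{hol}(\varphi\circ\ev_{c^\vee})=\varphi\circ\ev_c\qquad\text{for all }c\in\cA .
\end{equation}
This is the equalizer condition of \cite[Sect.\ 4]{FSS}, with the transported objects moved to the
first argument of $\Hom$, which turns the coevaluations used there into evaluations.

\begin{Proposition}\label{prop:fine}
$\T(\Sigma)(x)$ is the space of pre-blocks that satisfy \eqref{eq:flat} for every patch.
\end{Proposition}

\begin{proof}
Attach a cylinder to $\Sigma$. Then $K=C_L\cup K_0$ is a skeleton with one inner face for each
patch, and $Z(K)=B_L\otimes_{P_L}H$. So pre-blocks $\varphi$ correspond to $B_L$-linear maps
$\Phi\colon Z(K)\to x$. By Theorem \ref{thm:statesum}, $\T(\Sigma)(x)$ consists of those with
$\Phi d_0=\Phi d_1$ for all faces. Base the loop at the node of $K_0$ on $e_1$, and choose $X$
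outside the cylinder. Then $d_0$ and $d_1$ are $B_L$-linear, so that it suffices to test the
condition on $1\otimes H(c^\vee c)$. There we have $\Phi d_0=\varphi\circ\ev_c$.

For $d_1$ the loop runs along the boundary of the patch. Finger moves at $e_2,\dots,e_N$ break it
into arcs parallel to $s_1,\dots,s_N$, with labels $c_1,\dots,c_N$. Hence $\Phi d_1$ inserts a
coevaluation on each of $e_2,\dots,e_N$, applies $\varphi$, and then applies all the $r_j(c_j)$. On
the other hand, the middle isomorphism in $\tau_j$ is the mate of $r_j(c_j)$. So $\tau_j$
precomposes with the coevaluation on $e_{j+1}$ and postcomposes with $r_j(c_j)$. Thus
$\mathrm{hol}(\varphi\circ\ev_{c^\vee})$ is the same composite, except for an additional
$\coev_{c^\vee}$ and $\ev_{c^\vee}$ on $e_1$. These cancel by a zigzag identity.
\end{proof}

\subsection{Tori without lines}\label{sec:tori}

A connected defect surface without lines is closed and framed, so it is a torus $\mathbb T$,
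labeled by some $\cA$. Since every gluing component contains a defect point, such a torus takes no
part in any gluing. We only have to assign a vector space to it, functorially in 2-morphisms. We do
so by inserting a short transparent line, with the end labels that are used for this purpose in
\cite[Sect.\ 5]{FSS}.

Take the unit disk with constant framing, remove two small round holes, and join them by a straight
line labeled by the regular bimodule $\cA$. Both new circles have index $2$, so their balancings
have the form $m\,a\cong a\,m$ and $a\,m\cong m\,a^{[-4]}$. The object $\one$ has a balancing of
the first kind. By \cite[Thm.\ 3.3]{ENO} there is a distinguished invertible object $D$ with natural
isomorphisms $a^{[4]}D\cong D\,a$ that are compatible with tensor products, and this is a balancing
of the second kind.

Let $E$ be the space of pairs consisting of an oriented embedding of the unit disk in $\mathbb T$
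and a path of framings from $\chi$ to one that is the constant framing on the embedded disk. Up to
homotopy an embedded disk is given by its center and a tangent direction, and the path lifts the
angle of this direction to $\mathbb R$. So $E$ is weakly equivalent to $\mathbb T$. Each $e\in E$
gives a defect surface $\mathbb T_e$ with one line, and thereby the finite-dimensional space
\[
  V_e:=\T(\mathbb T_e)(\one\boxtimes\overline D),
\]
which is computed by Theorem \ref{thm:statesum}. By isotopy extension, a path in $E$ gives a
2-morphism between these surfaces that depends only on its homotopy class. So $V$ is a local system
on $E$. We let $\T(\mathbb T)$ be its space of flat sections. Concretely, this is the subspace of
one $V_e$ that is fixed when the disk is dragged around two generating loops of $\mathbb T$. A
2-morphism of tori induces a map of the spaces $E$ that is compatible with the local systems, and
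that is well defined and functorial up to homotopy. It therefore acts functorially on flat sections.

Put $S(\mathbb T):=\T(\mathbb T)^*$. For an arbitrary defect surface, let $S(\Sigma)$ be the tensor
product of these spaces over its components without lines and of the space of Definition
\ref{def:S} for the remaining part. Theorem \ref{thm:glue} remains valid, and \eqref{eq:T} now
defines $\T$ on all 1-morphisms.

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Alg$ be the symmetric monoidal bicategory of finite-dimensional algebras, finite-dimensional
bimodules and bimodule maps. We claim that $L\mapsto B_L$ and $\Sigma\mapsto S(\Sigma)$, with
2-morphisms acting by transport of diagrams, is a symmetric monoidal 2-functor $\Bord\to\Alg$.

The values are finite-dimensional by Theorem \ref{thm:statesum}. Cylinders go to regular bimodules
by definition. The union of diagrams provides the isomorphisms for composition, by Theorem
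\ref{thm:glue}. They are natural in 2-morphisms, associative and unital, because the union is.
Every relation takes place in a single component of a surface, so the union also gives
\[
  B_{L\sqcup L'}\cong B_L\otimes B_{L'}\qquad\text{and}\qquad
  S(\Sigma\sqcup\Sigma')\cong S(\Sigma)\otimes S(\Sigma'),
\]
and $B_\emptyset$ is the ground field. The associativity, unit and symmetry 1-morphisms for
$\sqcup$ are cylinders with rearranged boundary components. They go to regular bimodules twisted by
the same rearrangement of tensor factors, and these are the corresponding 1-morphisms of $\Alg$.
Each structure 2-morphism thus sends a tuple of diagrams to their union, up to absorbing cylinders,
and merely rearranges the factors $S(\mathbb T)$. Hence the two sides of each coherence axiom agree
on generators. This proves the claim.

Sending an algebra $B$ to its category of right modules and a bimodule $S$ to $-\otimes_BS$ is a
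symmetric monoidal 2-functor $\Alg\to\REX$, because the modules over $B\otimes B'$ form the Deligne
product of the modules over $B$ and over $B'$ \cite[Sect.\ 1.11]{EGNO}. The composite is a modular
functor with values in $\REX$.

Passing to opposite categories exchanges $\REX$ and $\LEX$ and preserves Deligne products. It
reverses natural transformations, which does no harm, since all those that occur are invertible.
Vector space duality identifies the opposite of the category of right $B$-modules with the category
of left $B$-modules, and $(x^*\otimes_BS)^*\cong\Hom_B(S,x)$. The resulting modular functor with
values in $\LEX$ is therefore the $\T$ of \eqref{eq:T}. Property (i) is Proposition
\ref{prop:center}. Property (ii) is Theorem \ref{thm:statesum}, together with Lemma
\ref{lem:finite} and Section \ref{sec:tori}. Property (iii) is Proposition \ref{prop:fine}. \qed

\begin{Remarks}
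(i) The actions of mapping class groups are explicit as well. To apply a 2-morphism to an element
of the state sum, move the labeled skeleton by the diffeomorphism, perturb it off $X$, and take the
normal form $\nu$.

(ii) Every surface with a line in each component is a composite of two fine ones. To see this,
choose disjoint arcs that cut the patches into disks, and excise a thin disk around each arc. So
apart from tori without lines, the values of $\T$ on fine surfaces determine its values on all
1-morphisms.

(iii) The comparison with \cite{FSS} that we have proved is the one in parts (i) and (iii) of
Theorem \ref{thm:main}. We have not compared the gluing isomorphisms of the two constructions,
their mapping class group actions, or their values on tori without lines. The theorem does not
require this.
\end{Remarks}

\end{document}
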